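\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fpe}{\mathfrak{pe}}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fb}{\mathfrak b}
\newcommand{\la}{\lambda}
\newcommand{\vh}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\bT}{\mathbf T}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\IM}{Im}

\newcommand{\stname}{}
\newtheorem*{innerstmt}{\stname}
\newenvironment{stmt}[1]{\renewcommand{\stname}{#1}\begin{innerstmt}}{\end{innerstmt}}

\begin{document}

\title[Characters of $\fq(n)$ as bispherical functions]
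{Irreducible characters of $\fq(n)$ as bispherical functions for $\fgl(n|n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Sergeev proved that the bispherical functions of the triple $(\fpe(n),\fgl(n|n),\fpe(n))$ attached to irreducible submodules of tensor powers of the standard module are the projective Schur functions. We remove the restriction to tensor powers. We find all finite dimensional irreducible $\fgl(n|n)$-modules, typical or not, that carry a bispherical function, and prove that these functions are, up to scalars, exactly the characters of the finite dimensional irreducible $\fq(n)$-modules. For atypical weights they are in general not Schur $P$-functions, and they are not determined by their eigenvalues.
\end{abstract}

\maketitle

\section*{Introduction}

All vector spaces are complex.

\subsection*{1.1}
Stembridge \cite{St} obtained the projective Schur functions from a twisted Gelfand pair of finite groups. Using this, Sergeev \cite{Se1} realized them as bispherical functions of two triples of Lie superalgebras, $(\fq(n),\fq(n)\oplus\fq(n),\fq(n))$ and $(\fpe(n),\fgl(n|n),\fpe(n))$. In both cases his modules come from tensor powers of the standard representation, which are completely reducible. The later work on Capelli operators for these two pairs \cite{ASS}, \cite{SSS} deals with the same modules.

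For the first triple it is easy to go further. A finite dimensional irreducible module with a vector invariant under the diagonal is a simple quotient of the superalgebra $U(\fq(n))$, and its bispherical function is the trace, cf.\ \cite[secs.\ 3.6, 3.9]{Se1}. So one gets all irreducible characters of $\fq(n)$. These were computed by Penkov and Serganova \cite{PS} and by Brundan \cite{Br}.

No such argument is available for the second triple. The general results on spherical modules in \cite{AS}, \cite{Sh2} and the Harish-Chandra isomorphism of \cite{RSSS} do not apply to it either: they require an involution that preserves the invariant form, whereas the one that defines $\fpe(n)$ changes its sign. Here we determine the bispherical functions of all finite dimensional irreducible modules for the second triple. They turn out to be the same as for the first one.

\subsection*{1.2. Projective Schur functions and characters of $\fq(n)$}
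Let $\Lambda$ be the set of all $\la\in\C^n$ such that $\la_r-\la_{r+1}\in\Z_{\ge0}$ for all $r$, and $\la_r=\la_{r+1}$ only if $\la_r=0$. Let $z(\la)$ be the number of zero entries of $\la$. Put $x_r=e^{t_r}$, $x^\mu=e^{\sum\mu_rt_r}$ and $\partial_r=\partial/\partial t_r$. We write $\mu\le\la$ if $x^{\mu-\la}$ is a monomial in the $y_r=x_{r+1}/x_r$. Set
$$
\delta=\prod_{r<s}\frac{x_r+x_s}{x_r-x_s},\qquad
P_\la=\sum_{w\in S_n/S_\la}w\Bigl(x^\la\prod_{r<s,\ \la_r\ne\la_s}\frac{x_r+x_s}{x_r-x_s}\Bigr),
\eqno(1.2.1)
$$
where $S_\la$ is the stabilizer of $\la\in\Lambda$. Up to a power of $x_1\cdots x_n$, the function $P_\la$ is a Hall--Littlewood polynomial at $t=-1$, see \cite[III.2]{Ma}. In particular, it is $x^\la$ plus a finite sum of lower terms. For a strict partition $\la$ it is proportional to Schur's $Q_\la$. Denote by $J$ the span of all $P_\la$, $\la\in\Lambda$.

Suppose that the entries of $\la\in\Lambda$ lie in $\Z$ or in $\frac12+\Z$. Call the positive numbers in $\la_1+\Z$ \emph{positions}. Mark a position $c$ by $\times$ if both $c$ and $-c$ are entries of $\la$, by $>$ if only $c$ is, by $<$ if only $-c$ is, and by $\circ$ if neither is. Draw \emph{arcs} in two stages.
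\begin{itemize}
\item Go through the crosses in decreasing order. Join each to the least larger position that is marked $\circ$ and is not yet used.
\item Let $k_1<k_2<\cdots$ be the unused positions marked $\circ$. Join $0$ to each of the $\lfloor z(\la)/2\rfloor$ positions $k_{z(\la)-1},k_{z(\la)-3},\dots$.
\end{itemize}
Let $R(\la)\subset\Lambda$ consist of the weights obtained as follows: choose any set of arcs, for each chosen arc $(a,b)$ replace two entries $a,-a$ of $\la$ by $b,-b$, and reorder. If $\la_1\notin\frac12\Z$, put $R(\la)=\{\la\}$. In all cases $\la\in R(\la)$, and $\mu\ge\la$ for $\mu\in R(\la)$.

The finite dimensional irreducible $\fq(n)$-modules are the highest weight modules $L_{\fq}(\la)$, $\la\in\Lambda$, see \cite{Pe}. Let $\chi_\la=\ch L_\fq(\la)/\dim L_\fq(\la)_\la$. The $\chi_\la$ are determined by the unitriangular system
$$
P_\mu=\sum_{\la:\ \mu\in R(\la)}\chi_\la\qquad(\mu\in\Lambda).
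\eqno(1.2.2)
$$
For integer weights this is the Main Theorem of \cite{Br} together with \cite[Theorem 4.11]{Br}. The powers of $2$ that occur there cancel, because $\dim L_\fq(\la)_\la=2^{\lceil(n-z(\la))/2\rceil}$. For half-integer weights it is proved in \cite[\S5]{CK}. For the remaining weights it is the typical character formula of \cite{Pe}.

\subsection*{1.3. Bispherical functions}
Let $V$ have a basis of even vectors $e_1,\dots,e_n$ and odd vectors $e_{\bar1},\dots,e_{\bar n}$, and let $\fg=\fgl(V)$, with matrix units $e_{ij}$. We put $\bar{\bar r}=r$. As in \cite{Se1}, consider two copies of $\fpe(n)$ in $\fg$. Both consist of matrices $\left(\begin{smallmatrix}A&B\\C&-A^t\end{smallmatrix}\right)$, where
$$
B^t=B,\ C^t=-C\ \text{ for }\fpe_1;\qquad B^t=-B,\ C^t=C\ \text{ for }\fpe_2.
$$
Let $\fh$ be the diagonal subalgebra, and $\fh^+$ the span of the $h_r=\frac12(e_{rr}+e_{\bar r\bar r})$. We write $(\alpha|\beta)$ for the weight $\sum(\alpha_r\eps_r+\beta_r\eps_{\bar r})$. The order
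$$
\bar1<1<\bar2<2<\dots<\bar n<n
$$
defines a triangular decomposition $\fg=\fn^-\oplus\fh\oplus\fn^+$ and a Borel subalgebra $\fb=\fh\oplus\fn^+$. Let $M(\nu)$ be the Verma module with $\fb$-highest weight $\nu$, and $L(\nu)$ its irreducible quotient. All other modules are assumed finite dimensional and $\fh$-semisimple. We do not distinguish a module from its parity shift.

Let $v\in M$ be a $\fpe_2$-invariant vector and $\ell\in M^*$ a $\fpe_1$-invariant functional. The functional $u\mapsto\ell(uv)$ on $U(\fg)$ is called a \emph{bispherical function} of $M$. Since the $e_{rr}-e_{\bar r\bar r}$ kill $v$, we have $v=\sum v_\mu$, where the subscript $\mu$ denotes the component of weight $(\mu|\mu)$. The restriction of the bispherical function to $S(\fh^+)$ has the generating function
$$
\vh_{\ell,v}=\ell\bigl(e^{\sum t_rh_r}v\bigr)=\sum_\mu\ell(v_\mu)x^\mu .
$$
In this notation, \cite[Theorem 1.7 iv)]{Se1} says:

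\medskip
\noindent(S)\quad\emph{If $\la$ is a strict partition with at most $n$ parts, then $P_\la=\vh_{\ell,v}$ for suitable invariants $\ell,v$ of an irreducible submodule of $V^{\otimes2|\la|}$.}
\medskip

Our main result is the following.

\begin{stmt}{1.4. Theorem}
{\em i)} For a finite dimensional irreducible $\fg$-module $L$ the following are equivalent: $L$ has a nonzero $\fpe_2$-invariant vector; $L$ has a nonzero $\fpe_1$-invariant functional; $L\simeq L(\la|\la)$ with $\la\in\Lambda$. Every $\la\in\Lambda$ occurs, and both invariants are unique up to scalars.

{\em ii)} The bispherical function of $L(\la|\la)$ can be normalized so that its restriction $\vh_\la$ is $x^\la$ plus lower terms. Then
$$
P_\mu=\sum_{\la:\ \mu\in R(\la)}\vh_\la\qquad(\mu\in\Lambda).
$$

{\em iii)} $\vh_\la=\chi_\la$ for every $\la\in\Lambda$.
\end{stmt}

Reducible modules, even indecomposable ones, give nothing new. For $z$ in the center $Z(\fg)$ of $U(\fg)$, let $\gamma_z(\mu)$ be the scalar by which $z$ acts on $M(\mu|\mu)$. It is a polynomial in $\mu$. Put $\Omega_z=\delta\circ\gamma_z(\partial_1,\dots,\partial_n)\circ\delta^{-1}$.

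\begin{stmt}{1.5. Theorem}
{\em i)} $\vh_{\ell,zv}=\Omega_z\vh_{\ell,v}$ for all $z\in Z(\fg)$.

{\em ii)} Restriction to $S(\fh^+)$ maps the space of bispherical functions of all finite dimensional $\fh$-semisimple modules bijectively onto $J$.

{\em iii)} If $\ell,v$ are invariants of a module $M$, then $\vh_{\ell,v}$ is a linear combination of those $\chi_\la$ for which $L(\la|\la)$ is a composition factor of $M$.
\end{stmt}

The injectivity in ii), and the conjugation of the cubic Laplace operator to one with constant coefficients, are already in \cite{Se1}. By (1.2.2), $J$ is the complexified character ring of $\fq(n)$, which is described in \cite{Re}.

Every $L(\nu)$ has a contravariant form, and one can take $\ell=(v,\cdot)$, see sec.\ 2.1. Comparing coefficients in Theorem 1.4 iii) gives the following.

\begin{stmt}{1.6. Corollary}
Let $\la\in\Lambda$ and let $v\ne0$ be a $\fpe_2$-invariant vector of $L(\la|\la)$. Then
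$$
\frac{(v_\mu,v_\mu)}{(v_\la,v_\la)}=\frac{\dim L_\fq(\la)_\mu}{\dim L_\fq(\la)_\la}\quad\text{for all }\mu .
$$
In particular, the bispherical function does not vanish at $1\in U(\fg)$.
\end{stmt}

Likewise, the explicit character formulas of \cite{SZ}, \cite{CK} (see also \cite{Se2}) become formulas for bispherical functions.

\subsection*{1.7}
Let $n=2$, let $m$ be a positive integer, and put $q=x_1/x_2$. Then
$$
P_{(m,-m)}=q^m+q^{-m}+2\sum_{|k|<m}q^k,\qquad \vh_{(m,-m)}=\sum_{|k|\le m}q^k .
$$
All these functions have the same eigenvalues under the $\Omega_z$ as the constant $1$. So neither the answer of \cite{Se1} nor its characterization by differential equations extends to all modules.

Instead of differential equations we use translation functors, applied both to modules and to functions. Sergeev and Veselov \cite{SV} did this for the pair $(\fgl(n|2m),\mathfrak{osp}(n|2m))$. Our reduction to typical weights is modeled on Brundan's algorithm for canonical bases \cite{Br}. The main difficulty is that translation produces an invariant vector in a reducible module, while we need one in an irreducible module. This is dealt with in Lemma 4.6. Formula (1.2.2) is used only at the very end, to identify $\vh_\la$ with $\chi_\la$. We do not treat bispherical functions of infinite dimensional modules.

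Standard facts on $\fgl(n|n)$ (odd reflections, typical modules, the center) can be found in \cite{CW}.

\section*{\S 2. Invariant vectors in highest weight modules}

\subsection*{2.1. Contravariant forms}
The transposition $\sigma(e_{ij})=e_{ji}$ extends to $U(\fg)$ by the rule $\sigma(uu')=\sigma(u')\sigma(u)$, without signs. It interchanges $\fpe_1$ with $\fpe_2$, and $\fn^+$ with $\fn^-$. It does not change the Harish-Chandra projection, so it fixes $Z(\fg)$ pointwise.

By a \emph{contravariant form} we mean a nondegenerate even bilinear form such that $(p,q)=(q,p)$ and $(up,q)=(p,\sigma(u)q)$. Every $L(\nu)$ has one. The formula $(p\otimes p',q\otimes q')=(p,q)(p',q')$ defines one on a tensor product. Different weight spaces are orthogonal, and so are summands with different generalized central characters. The map $v\mapsto(v,\cdot)$ identifies $\fpe_2$-invariant vectors with $\fpe_1$-invariant functionals. We call a finite dimensional irreducible module \emph{spherical} if it has nonzero such invariants.

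Let $X_1$ be an isotropic submodule of a module $X$ with a contravariant form. Then $X_1\subset X_1^\perp$, and $X/X_1^\perp$ has the same character as $X_1$. Hence
$$
\text{every composition factor of $X_1$ occurs at least twice in $X$.}
\eqno(2.1.1)
$$
In particular, if $X$ is multiplicity free, then every irreducible submodule splits off, so $X$ is completely reducible.

The next lemma explains the choice of $\fb$. That an alternating Borel subalgebra has an open orbit on odd forms is known, see \cite{Sh1}.

\begin{stmt}{2.2. Lemma}
{\em i)} $\fg=\fpe_1\oplus\fh^+\oplus\fn^+=\fn^-\oplus\fh^+\oplus\fpe_2$.

{\em ii)} $M(\nu)$ has a nonzero $\fpe_1$-invariant functional if and only if $\nu$ is of the form $(\la|\la)$. This functional is unique up to a scalar and is nonzero on the highest vector.

{\em iii)} A spherical module is of the form $L(\la|\la)$, $\la\in\C^n$. Its invariants $\ell,v$ are unique up to scalars and can be normalized so that $\vh_\la:=\vh_{\ell,v}$ is $x^\la$ plus lower terms.
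\end{stmt}

\begin{proof}
A basis of $\fpe_1$ is formed by the $e_{rr}-e_{\bar r\bar r}$, the $e_{r\bar r}$, and the elements
$$
e_{ij}\pm e_{\bar\jmath\,\bar\imath},\qquad i\in\{s,\bar s\},\ j\in\{r,\bar r\},\ r<s,
\eqno(2.2.1)
$$
with suitable signs. Here $e_{\bar\jmath\,\bar\imath}\in\fn^+$, while these $e_{ij}$ and the $e_{r\bar r}$ form a basis of $\fn^-$. This gives the first decomposition in i), and $\sigma$ gives the second.

By i), as a $\fpe_1$-module $M(\nu)$ is induced from the character $\nu$ of $\fpe_1\cap\fb$, which is the span of the $e_{rr}-e_{\bar r\bar r}$. This proves ii) and the first two claims of iii). Take $\ell=(v,\cdot)$. By ii) we have $v_\la\ne0$, so $v_\la$ is a highest vector and $\ell(v_\la)\ne0$. Finally, if $(\mu|\mu)$ is a weight of $L(\la|\la)$, then $(\la-\mu|\la-\mu)$ is a sum of positive roots, whence $\mu\le\la$.
\end{proof}

\begin{stmt}{2.3. Lemma}
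If $\la\in\Lambda$, then $L(\la|\la)$ is finite dimensional.
\end{stmt}

\begin{proof}
It suffices to show that all $e_{r+1,r}$ and $e_{\overline{r+1},\bar r}$ act locally nilpotently. The odd reflection that interchanges $\bar s$ and $s$ preserves the highest weight if $\la_s=0$, and adds $\eps_s-\eps_{\bar s}$ to it otherwise. For $s=r+1$ it makes the root $\eps_r-\eps_{r+1}$ simple, and for $s=r$ it makes $\eps_{\bar r}-\eps_{\overline{r+1}}$ simple. In both cases the value of the new highest weight on the coroot is $\la_r-\la_{r+1}$ if $\la_s=0$, and $\la_r-\la_{r+1}-1$ if $\la_s\ne0$. For $\la\in\Lambda$ this is a nonnegative integer, which gives the local nilpotence.
\end{proof}

Call $\la\in\Lambda$ \emph{typical} if $\la_r+\la_s\ne0$ for all $r\le s$. In particular, a typical $\la$ has no zero entries.

\begin{stmt}{2.4. Lemma}
If $\la\in\Lambda$ is typical, then $L(\la|\la)$ is spherical.
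\end{stmt}

\begin{proof}
All simple roots of $\fb$ are isotropic, so its Weyl vector $\rho$ is orthogonal to all roots. Therefore $\nu=(\la|\la)$ is a typical weight of $\fg$, and the $\rho$-shifted action of the Weyl group $S_n\times S_n$ is the usual one.

A typical Verma module is not changed by odd reflections, and neither is $\nu+\rho$. Hence $M(\nu)$ is obtained by Kac induction from a Verma module over $\fg_{\bar0}$. Kac induction is exact and takes typical irreducible modules to irreducible ones. By the description of finite dimensional $\fg_{\bar0}$-modules as quotients of Verma modules, the kernel of $M(\nu)\to L(\nu)$ is therefore the sum of images of the $M(s\nu)$, where $s$ runs over the simple reflections of $S_n\times S_n$.

The entries of $\la$ are distinct, so no $s\nu$ is of the form $(\mu|\mu)$. By Lemma 2.2 ii), the invariant functional on $M(\nu)$ vanishes on this kernel.
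\end{proof}

\section*{\S 3. Radial parts of Laplace operators}

\subsection*{3.1. Central characters}
In the free abelian group with basis $[a]$, $a\in\C$, put
$$
\wt(\alpha|\beta)=\sum_r\bigl([\alpha_r]-[-\beta_r]\bigr),\qquad\wt\mu=\wt(\mu|\mu).
$$
The algebra $Z(\fg)$ is generated by elements $z_k$, $k\ge1$, that act on $M(\alpha|\beta)$ by $\sum_r(\alpha_r^k-(-\beta_r)^k)$. (The shift by $\rho$ moves all $\alpha_r$ and $-\beta_r$ by the same constant, so it can be omitted.) We may thus identify the central character of $M(\nu)$ with $\wt\nu$. Denote by $M_w$ the summand of a module $M$ with generalized central character $w$, and by $J_w$ the span of the $P_\mu$ with $\wt\mu=w$.

Below, rational functions are expanded in power series in $y_1,\dots,y_{n-1}$.

\begin{stmt}{3.2. Lemma}
For invariants $\ell,v$ of a module $M$, put $\Phi(u)=\sum_\mu\ell((uv)_\mu)x^\mu$. For every $u\in U(\fg)$ there is an operator
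$$
D_u=\sum_{\kappa\in\Z_{\ge0}^{n-1}}y^\kappa f_\kappa(\partial_1,\dots,\partial_n),
\eqno(3.2.1)
$$
with polynomials $f_\kappa$ independent of $M,\ell,v$, such that $\Phi(u)=D_u\vh_{\ell,v}$. In particular, if $\vh_{\ell,v}=0$, then $\ell(uv)=0$ for all $u$.
\end{stmt}

\begin{proof}
By Lemma 2.2 i), $U(\fg)=S(\fh^+)+\fn^-U(\fg)+U(\fg)\fpe_2$. The map $\Phi$ vanishes on the last summand, and $\Phi(h_ru)=\partial_r\Phi(u)$. The invariance of $\ell$ gives $\Phi(e_{r\bar r}u)=0$. The weights of the two terms in (2.2.1) differ by $\eps_s+\eps_{\bar s}-\eps_r-\eps_{\bar r}$, so it also gives
$$
\Phi(e_{ij}u)=\mp\frac{x_s}{x_r}\,\Phi(e_{\bar\jmath\,\bar\imath}u).
$$
Hence $\Phi(u)=f(\partial)\Phi(1)+\sum_{r<s}\frac{x_s}{x_r}\Phi(u_{rs})$, where the polynomial $f$ and the elements $u_{rs}\in U(\fg)$ depend only on $u$. Iterate this. After $N$ steps the remainder is a sum of terms $y^\kappa\Phi(u')$ with $|\kappa|\ge N$. The exponents of all $\Phi(u')$ lie in a finite set that depends only on $M$, so the remainder tends to zero coefficientwise. For the last claim, note that $\ell(uv)$ is the sum of the coefficients of $\Phi(u)$.
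\end{proof}

\subsection*{3.3. Proof of Theorem 1.5 i)}
The operator $\delta^{-1}D_z\delta$ is again of the form (3.2.1). Denote its coefficients by $g_\kappa$. Let $\la$ be a strict partition with $n$ positive parts. By (S) and Lemma 2.2 iii), $P_\la$ comes from the module $L(\la|\la)$. Therefore $D_zP_\la=\gamma_z(\la)P_\la$. Also $\delta^{-1}P_\la=\sum_w\operatorname{sgn}(w)x^{w\la}$.

Fix $\kappa$ and suppose that all $\la_r-\la_{r+1}$ exceed $|\kappa|$. Then only $w=1$ contributes to the coefficient of $y^\kappa x^\la$ in the equation $\delta^{-1}D_zP_\la=\gamma_z(\la)\delta^{-1}P_\la$. We get $g_0(\la)=\gamma_z(\la)$, and $g_\kappa(\la)=0$ for $\kappa\ne0$. Such $\la$ are Zariski dense, so $D_z=\Omega_z$. \qed

\begin{stmt}{3.4. Lemma}
$\Omega_zP_\mu=\gamma_z(\mu)P_\mu$ for all $\mu\in\Lambda$ and $z\in Z(\fg)$.
\end{stmt}

\begin{proof}
By (1.2.1), $\delta^{-1}P_\mu$ is a signed sum of permutations of $x^\mu\prod\frac{x_r-x_s}{x_r+x_s}$, where the product is over all $r<s$ with $\mu_r=\mu_s=0$. By Schur's Pfaffian identity \cite[III.8]{Ma}, this product is a signed sum of products of the same fractions over \emph{disjoint} pairs $\{r,s\}$. So every exponent in the expansion of $\delta^{-1}P_\mu$ is obtained from $\mu$ by replacing some pairs of zeros by pairs $k,-k$ and permuting. These operations preserve $\wt$, hence $\gamma_z$.
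\end{proof}

\begin{stmt}{3.5. Lemma}
Every $\vh_{\ell,v}$ belongs to $J$.
\end{stmt}

\begin{proof}
Let $\vh=\vh_{\ell,v}$. Both invariants are fixed by the group $SL(n)$ of the common even part of $\fpe_1$ and $\fpe_2$. Hence $\vh$ is symmetric, and $\mu_r-\mu_s\in\Z$ for its exponents $\mu$. Decomposing the module, we may assume that the exponents are congruent modulo $\Z^n$. Since $\gamma_{z_3}(\mu)=2\sum\mu_r^3$, Theorem 1.5 i) shows that
$$
\delta\Bigl(\sum_r\partial_r^3\Bigr)(\delta^{-1}\vh)\ \text{ is a finite sum of monomials.}
\eqno(3.5.1)
$$
We will show that these properties force every maximal exponent $\mu$ of $\vh$ to lie in $\Lambda$. By Lemma 3.4, $P_\mu$ also satisfies (3.5.1). So we can then subtract a multiple of $P_\mu$ and repeat. The process stops, because only finitely many nonincreasing weights lie below a given one.

We may assume that $n\ge2$. Put $\eta=t_1-t_2-\pi\sqrt{-1}$ and $\theta=t_1+t_2$, so that $\partial_1^3+\partial_2^3=2\partial_\theta^3+6\partial_\theta\partial_\eta^2$. The function $\delta^{-1}\vh$ has at most a simple pole along $\eta=0$. Let $f$ be its residue. The coefficient of $\eta^{-3}$ in $(\sum\partial_r^3)(\delta^{-1}\vh)$ is $12\,\partial_\theta f$, and it vanishes by (3.5.1). For $x_2=-x_1$ and $k\ge3$ we have
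$$
\frac{(x_1-x_k)(x_2-x_k)}{(x_1+x_k)(x_2+x_k)}=1 .
$$
So $f$ is $\vh|_{\eta=0}$ times a nonzero function independent of $\theta$. Thus $\partial_\theta\vh=0$ for $\eta=0$. By symmetry,
$$
(\partial_r+\partial_{r+1})\vh=0\quad\text{for }t_r-t_{r+1}=\pi\sqrt{-1}.
\eqno(3.5.2)
$$

A maximal exponent $\mu$ is nonincreasing. Suppose that $\mu_r=\mu_{r+1}=c$. By symmetry and maximality, $\vh$ has no exponent obtained from $\mu$ by replacing $(c,c)$ with $(c+k,c-k)$, $k\ne0$. So the contribution of $x^\mu$ to (3.5.2) cannot cancel, and $2c=0$. Hence $\mu\in\Lambda$.
\end{proof}

Denote by $B(M)\subset J$ the span of the functions $\vh_{\ell,v}$ of a module $M$.

\begin{stmt}{3.6. Corollary}
{\em i)} $B(M_w)\subset J_w$.

{\em ii)} If $z\in Z(\fg)$ acts nilpotently on $M$, then $\ell(uzv)=0$ for all $u\in U(\fg)$ and all invariants $\ell,v$ of $M$.

{\em iii)} If $L(\la|\la)$ is spherical, then $\la\in\Lambda$, and $\vh_\la-P_\la$ is a linear combination of the $P_\mu$ with $\mu<\la$.

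{\em iv)} Suppose that $B(M)$ contains $\sum_{\la\in A}c_\la\vh_\la$, where $A$ is finite, the $L(\la|\la)$ are spherical and all $c_\la\ne0$. Then every $L(\la|\la)$, $\la\in A$, is a composition factor of $M$.
\end{stmt}

\begin{proof}
By Lemma 3.4, the $\Omega_z$ are simultaneously diagonalizable on $J$, with eigenspaces $J_w$. Together with Theorem 1.5 i) this gives i). It also gives $\vh_{\ell,zv}=0$ if $z$ acts nilpotently, so ii) follows from Lemma 3.2. Part iii) follows from Lemmas 2.2 and 3.5.

In iv), the same linear combination of bispherical functions on $U(\fg)$ is a sum of matrix coefficients of $M$, by Lemma 3.2. So it vanishes on $\Ann M$. The algebra $U(\fg)$ maps onto $\prod_{\la\in A}\End L(\la|\la)$, and the image of $\Ann M$ is a product of some of the factors. Our functional is nonzero on each factor, so this image is zero. Thus each $L(\la|\la)$ is an irreducible module over the finite dimensional algebra $U(\fg)/\Ann M$. It is therefore a composition factor of the faithful module $M$.
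\end{proof}

\section*{\S 4. Translation of bispherical functions}

\subsection*{4.1. Reduction to typical weights}
Let $\la\in\Lambda$ be not typical. Then $\la_1+\Z$ is $\Z$ or $\frac12+\Z$. In secs.\ 4.1--4.6 we consider only weights all of whose coordinates lie in this coset.

Let $c_0$ be the largest position marked $\times$. If there is none, then $z(\la)>0$ and we put $c_0=0$. Let $c$ be the least number in $c_0+\Z_{\ge0}$ such that $c+1$ is marked $\circ$. Define $\la'\in\Lambda$ by changing one entry of $\la$:
\begin{itemize}
\item[(a)] if $c>c_0$ and $c$ is marked $>$, replace $c$ by $c+1$;
\item[(b)] if $c>c_0$ and $c$ is marked $<$, replace $-c$ by $-c-1$;
\item[(c)] if $c=c_0>0$, replace $c$ by $c+1$;
\item[(d)] if $c=c_0=0$, replace the first $0$ by $1$.
\end{itemize}
Moves (c) and (d) decrease the total number of crosses and zeros. Moves (a) and (b) preserve it and decrease $c-c_0$. So finitely many moves lead to a typical weight.

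Put $w=\wt\la$ and $w'=\wt\la'$. In the rest of this section the upper sign refers to cases (a), (c), (d), and the lower sign to case (b). With $\tau_a=[a+1]-[a]$ we have
$$
w'=w\pm(\tau_c+\tau_{-c-1}).
\eqno(4.1.1)
$$
Note that the $\tau_a$ are linearly independent. Let $T:J_w\to J_{w'}$ be multiplication by $\sum x_r^{\pm1}$ followed by the projection to $J_{w'}$. Let $T':J_{w'}\to J_w$ be multiplication by $\sum x_r^{\mp1}$ followed by the projection to $J_w$.

These operators are computed by the Pieri rule \cite[III, (3.2)]{Ma} at $t=-1$. Namely, $(\sum x_r)P_\mu$ is the sum of the $P_\nu$ over all $\nu\in\Lambda$ obtained by increasing one entry of $\mu$ by $1$, except that the change $-1\mapsto0$ is omitted if $z(\mu)$ is odd. Inverting the variables gives the rule for $\sum x_r^{-1}$: decrease one entry by $1$, and omit the change $1\mapsto0$ if $z(\mu)$ is odd.

For any $\nu\in\Lambda$ define $u_\nu\in J^*$ by $u_\nu(P_\mu)=1$ for $\mu\in R(\nu)$, and $u_\nu(P_\mu)=0$ otherwise.

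\begin{stmt}{4.2. Lemma}
We have $u_{\la'}\circ T=u_\la$ on $J_w$, and $TT'$ is a nonzero scalar.
\end{stmt}

\begin{proof}
By (4.1.1), only the changes $c\leftrightarrow c+1$ and $-c-1\leftrightarrow-c$ contribute to $T$ and $T'$. All $\mu\in\Lambda$ with the same $\wt$ have the same marks $>$ and $<$, and hence the same parity of $z(\mu)$.

In cases (a) and (b), both $T$ and $T'$ interchange the marks at $c$ and $c+1$. So $TT'=1$. The arcs ignore the marks $>$ and $<$, so this interchange takes $R(\la)$ to $R(\la')$.

In case (c), we record the marks at $c$ and $c+1$. Then
$$
T(\times,\circ)=T(\circ,\times)=(<,>),\qquad T(\circ,\circ)=T(\times,\times)=0,
$$
and $T'(<,>)=(\times,\circ)+(\circ,\times)$. So $TT'=2$. The arcs of $\la$ are those of $\la'$ together with $(c,c+1)$, whence $u_{\la'}\circ T=u_\la$.

In case (d), we have $k_1=1$ for $\la$, and the unused positions of $\la'$ are $k_2,k_3,\dots$. So $\la$ has the same arcs as $\la'$ if $z(\la)$ is odd, and has the extra arc $(0,1)$ if $z(\la)$ is even. Let $\wt\nu=w'$. Let $\nu^0$ be obtained from $\nu$ by the change $1\mapsto0$, and, if $z(\nu)>0$, let $\nu^1$ be obtained by the change $0\mapsto-1$.

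If $z(\la)$ is odd, then $TP_{\nu^0}=P_\nu$ and $T$ kills all other $P_\mu$. Here $R(\la)=\{\nu^0:\nu\in R(\la')\}$, and $T'P_\nu=P_{\nu^0}+P_{\nu^1}$, the last term being absent if $z(\nu)=0$.

If $z(\la)$ is even, then $z(\nu)$ is odd, $TP_{\nu^0}=TP_{\nu^1}=P_\nu$, and $T$ kills all other $P_\mu$. Here $R(\la)=\{\nu^0,\nu^1:\nu\in R(\la')\}$, and $T'P_\nu=P_{\nu^1}$.

For both parities we get $u_{\la'}\circ T=u_\la$ and $TT'=1$.
\end{proof}

\subsection*{4.3. Translation functors}
For a module $M$ with generalized central character $\zeta=\sum m_a[a]$, put
$$
F_aM=(M\otimes V)_{\zeta+\tau_a},\qquad E_aM=(M\otimes V^*)_{\zeta-\tau_a},\qquad d_a(M)=m_a-m_{a+1}.
$$
Then $M\otimes V=\bigoplus F_aM$ and $M\otimes V^*=\bigoplus E_aM$. We use the following known facts, in which $S$ is a finite dimensional irreducible module.

\begin{itemize}
\item[(F1)] $E_a$ and $F_a$ are exact and biadjoint. On characters, $F_aE_b=E_bF_a$ for $a\ne b$, and $F_aF_b=F_bF_a$ for $|a-b|>1$.
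\item[(F2)] If $d_a(S)\le1$, then $F_aS$ is irreducible or zero, and if it is nonzero it determines $S$. The same holds for $E_aS$ if $d_a(S)\ge-1$.
\item[(F3)] If $d_a(S)=-2$, then the socle and the head of $X=E_aS$ are isomorphic to one irreducible module $S_1$. Moreover $[X:S_1]=2$ and $E_aS_1\ne0$. The module $\rad X/\soc X$ is multiplicity free and is killed by $F_a$.
\end{itemize}

See \cite[\S2]{BS4} and, for the multiplicities, \cite[Theorem 4.11]{BS2}; see also \cite{Ku}, \cite{HW}. In \cite{BS4} the coefficients $m_a=1$, $-1$, $0$ correspond, up to a shift of the index, to the labels $\times$, $\circ$, and $\vee$ or $\wedge$. Half-integer weights are reduced to integer ones by tensoring with the one-dimensional module $\frac12\operatorname{str}$.

\begin{stmt}{4.4. Lemma}
Let $S$ be irreducible, $d_a(S)=-2$ and $X=E_aS$.

{\em i)} Some element of $Z(\fg)$ acts on $X$ with image $\soc X$ and kernel $\rad X$.

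{\em ii)} If $b\ne a$, some element of $Z(\fg)$ acts on $E_bX$ with image $E_b(\soc X)$ and kernel $E_b(\rad X)$.
\end{stmt}

\begin{proof}
Define a natural endomorphism $\xi$ of $M\otimes V^*$ by requiring that $z_2$ act as $z_2\otimes1-2\xi-1$. Its only eigenvalue on $E_aM$ is $a$. On $M\otimes V^*\otimes V^*$ we get two commuting endomorphisms: $\xi_1=\xi\otimes1$, and the endomorphism $\xi_2$ attached to the module $M\otimes V^*$.

The element $z_2$ differs from the quadratic Casimir element by a linear combination of $z_1$ and $1$. So, up to an additive constant, $-\xi$ is the Casimir tensor $\sum(-1)^{p(j)}e_{ij}\otimes e_{ji}$, where $p(j)$ is the parity of $e_j$. This tensor acts on $V^*\otimes V^*$ as the graded flip $s$. We obtain the usual Hecke relation $\xi_2=s\xi_1s-s$.

i) Suppose that $\xi=a$ on $X$. The module $E_aX$ is nonzero by (F3). It is the whole summand of $S\otimes V^*\otimes V^*$ with its generalized central character, so it is $s$-stable. On it $\xi_2=a-s$, which is impossible, since $s^2=1$ and $\xi_2-a$ is nilpotent. So $\xi-a$ is a nonzero nilpotent endomorphism of $X$. It is given by a central element, because $z_2$ is a scalar on $S$. Its image is a proper submodule of $X$ with head and socle $S_1$. A proper submodule has $S_1$ as a composition factor at most once. Hence the image is $\soc X$, and the kernel is $\rad X$.

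ii) On $M(\nu)\otimes V^*\otimes V^*$ the element $z_k$ acts as
$$
z_k\otimes1\otimes1+\sum_{i=1,2}\bigl(\xi_i^k-(\xi_i+1)^k\bigr).
$$
Indeed, for generic $\nu$ both successive tensor products split into Verma modules, on which this is an equality of scalars. The general case follows because all the operators depend polynomially on $\nu$. The formula passes to the quotient $S\otimes V^*\otimes V^*$.

Taking $k=2,3$, we see that $\xi_1+\xi_2$ and $\xi_1^2+\xi_2^2$ are given by central elements. Hence so is $(\xi_1-\xi_2)^2$. On $E_bX$ the operator $\xi_1-\xi_2$ has the single eigenvalue $a-b\ne0$, so it is a polynomial in its square. Therefore $\xi_1-a=E_b(\xi-a)$ is given on $E_bX$ by a central element. It remains to use i) and the exactness of $E_b$.
\end{proof}

\subsection*{4.5}
Let $W_+=S^2V$ and $W_-=\bigwedge^2V^*$, in the graded sense. Then $V\otimes V=W_+\oplus W_-^*$ and $V^*\otimes V^*=W_-\oplus W_+^*$. The vectors
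$$
\omega_+=\sum_r(e_r\otimes e_{\bar r}+e_{\bar r}\otimes e_r)\in W_+,\qquad
\omega_-=\sum_r(e^*_r\otimes e^*_{\bar r}-e^*_{\bar r}\otimes e^*_r)\in W_-
$$
are $\fpe_2$-invariant. With the contravariant forms $(e_i,e_j)=\delta_{ij}$ and $(e_i^*,e_j^*)=(-1)^{p(i)}\delta_{ij}$, they give the functions $2\sum x_r$ and $-2\sum x_r^{-1}$.

Put $\bT M=(M\otimes W_\pm)_{w'}$ for $M=M_w$, and $\bT'M=(M\otimes W_\mp)_w$ for $M=M_{w'}$. The function of a tensor product of invariants is the product of their functions. So Corollary 3.6 i) gives
$$
T\,B(M)\subset B(\bT M),\qquad T'B(M)\subset B(\bT'M).
\eqno(4.5.1)
$$
Write $L=L(\la|\la)$ and $L'=L(\la'|\la')$. Both are finite dimensional by Lemma 2.3.

\begin{stmt}{4.5.1. Lemma}
Suppose that $L'$ is spherical. Let $S$ be irreducible with central character $w$. Then $\bT S$ is completely reducible, and it contains $L'$ if and only if $S\simeq L$.
\end{stmt}

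\begin{proof}
By (4.1.1), in cases (a), (c), (d) we have
$$
\bT S\oplus(S\otimes W_\mp^*)_{w'}=F_cF_{-c-1}S\oplus F_{-c-1}F_cS.
\eqno(4.5.2)
$$
In case (b) the same holds with $E$ in place of $F$. The relevant values of $d$ before the first and the second functor are $1,1$ in case (a), $-1,-1$ in case (b), $0,0$ in case (c), and $0,1$ in case (d). By (F2), each summand on the right is irreducible or zero, and equals $L'$ for at most one $S$. Thus $\bT S$ is completely reducible, and
$$
\sum_S[\bT S:L']+\sum_S[(S\otimes W_\mp^*)_{w'}:L']\le2 .
$$
By Lemma 4.2, $T'\vh_{\la'}\ne0$. So $\bT'L'\ne0$ by (4.5.1). For an irreducible submodule $S$ of $\bT'L'$ we have $\Hom(S\otimes W_\mp^*,L')\ne0$. Hence the second sum is positive, and the first is at most $1$. It remains to show that $\bT L$ contains $L'$.

Let $r$ be the index of the entry in which $\la$ and $\la'$ differ. The module $K=(M(\la'|\la')\otimes W_\pm^*)_w$ has a filtration by Verma modules, with lower highest weights nearer the top. These highest weights are the weights $(\la'|\la')\mp(\eps_i+\eps_j)$ whose $\wt$ equals $w$. Here $i=j$ is allowed only for even $e_i$ with the upper sign, and only for odd $e_i$ with the lower sign.

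Take the upper sign. For $k<r$ we have $\la_k\ge c+2$. Subtracting $\eps_k$ or $\eps_{\bar k}$ changes $\wt$ by $-\tau_{\la_k-1}$ or $-\tau_{-\la_k}$, which is incompatible with (4.1.1). So $i,j\ge\bar r$. The highest allowed $\eps_i+\eps_j$ is then $\eps_{\bar r}+\eps_r$.

Take the lower sign. For $k>r$ we have $\la_k\le-c-2$, and the same argument gives $i,j\le r$. The lowest allowed $\eps_i+\eps_j$ is then $\eps_{\bar r}+\eps_r$.

In both cases $M(\la|\la)$ is a quotient of $K$. By adjunction, $\Hom(M(\la'|\la'),\bT L)\ne0$, so $\bT L$ contains $L'$.
\end{proof}

\begin{stmt}{4.6. Lemma}
If $L'$ is spherical, then so is $L$.
\end{stmt}

\begin{proof}
Assume that $L$ is not spherical. We will construct a module $N=N_w$ such that
$$
T'\vh_{\la'}\in B(N),\qquad[N:L]=0 .
\eqno(4.6.1)
$$
This gives a contradiction. Indeed, Lemma 4.2 and (4.5.1) then show that $\vh_{\la'}\in B(\bT N)$. By Corollary 3.6 iv), $L'$ is a composition factor of $\bT N$. Since $\bT$ is exact, this contradicts Lemma 4.5.1.

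Let $v'\ne0$ be an invariant vector of $L'$. The module $(L'\otimes V^*\otimes V^*)_w$ is the orthogonal direct sum of the two modules
$$
Y=E_bE_aL',\qquad\{a,b\}=\{c,-c-1\}.
$$
(In case (b) replace $V^*$ by $V$ and $E$ by $F$.) Let $v$ be the component of $v'\otimes\omega_\mp$ in $Y$, and let $\psi_Y$ be the function of the invariants $(v,\cdot)$ and $v$. The sum of the two $\psi_Y$ is a nonzero multiple of $T'\vh_{\la'}$. So it suffices to find, for each $Y$, a subquotient $N_Y$ with $\psi_Y\in B(N_Y)$ and $[N_Y:L]=0$.

\emph{Step 1. A central element $z$ with $z^2Y=0$.} Write $X=zY$ and $H=\Ker z/\IM z$, where the kernel and image are taken in $Y$.

In cases (a) and (b), $Y$ is irreducible or zero by (F2). Take $z=0$.

In case (d), $d_a(L')=-1$. So $E_aL'$ is irreducible or zero, and we may assume that it is nonzero. Then $d_b(E_aL')=-2$. Take $z$ from Lemma 4.4 i). The module $X$ is irreducible, and $H$ is multiplicity free by (F3).

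In case (c), $d_a(L')=-2$. Take $z$ from Lemma 4.4 ii). Then
$$
X=E_b(\soc E_aL'),\qquad H=E_b(\rad E_aL'/\soc E_aL').
$$
Here $|a-b|>1$. So Lemma 4.5.1, (4.5.2) and (F1) give $F_aF_bL\simeq F_bF_aL\simeq L'$. By adjunction, $F_bL\simeq\soc E_aL'$, and $L$ embeds into $X$. Since $d_b(F_bL)=-2$, fact (F3) applies to $X$ and shows that $L$ is its only repeated composition factor. Further, $F_aH=0$ by (F1) and (F3), whereas $F_aL\ne0$. Hence $[H:L]=0$.

In all four cases, no composition factor of $X$ other than $L$ is repeated.

\emph{Step 2. We have $zv=0$.} Since $z$ is self-adjoint, the formula $\langle zp,zq\rangle=(p,zq)$ defines a contravariant form on $X$. By Corollary 3.6 ii),
$$
\langle uzv,u'zv\rangle=(v,\sigma(u)u'zv)=0\quad\text{for all }u,u'\in U(\fg).
$$
So the submodule $U(\fg)zv$ of $X$ is isotropic. By (2.1.1) and Step 1, all its composition factors are isomorphic to $L$. If $zv\ne0$, the image of $zv$ in an irreducible quotient of this submodule is a nonzero invariant vector of $L$. This is contrary to our assumption.

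\emph{Step 3.} By Step 2, $v\in\Ker z$, and $(v,\cdot)$ vanishes on $\IM z$. Hence $\psi_Y\in B(H)$. In case (c) take $N_Y=H$. In the other cases $H$ is multiplicity free. It inherits a contravariant form, because $\IM z=(\Ker z)^\perp$. So it is completely reducible by sec.\ 2.1. A summand $L$ has no invariants and contributes nothing to $B(H)$. Take for $N_Y$ the sum of the other summands.

The direct sum $N$ of the two $N_Y$ satisfies (4.6.1).
\end{proof}

\subsection*{4.7. Proof of Theorem 1.4}
i) By sec.\ 2.1, Lemma 2.2 and Corollary 3.6 iii), we only have to show that $L(\la|\la)$ is spherical for every $\la\in\Lambda$. This follows from Lemmas 2.4 and 4.6 by induction on the number of moves in sec.\ 4.1.

ii) By i) and Corollary 3.6, the $\vh_\la$, $\la\in\Lambda$, form a basis of $J$. It is unitriangular with respect to the $P_\la$, and $\vh_\la\in J_{\wt\la}$. Let $U_\la$ be the coordinate functionals of this basis. We must prove that $U_\la=u_\la$. Both take the value $1$ on $P_\la$. Both vanish on $P_\mu$ unless $\wt\mu=\wt\la$ and $\mu-\la\in\Z^n$.

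If $\la$ is typical, there is no cancellation in the sum that defines $\wt\la$. So $\la$ is the only element of $\Lambda$ with this $\wt$, and $U_\la=u_\la$.

Otherwise we use the notation of sec.\ 4.1 and assume by induction that $U_{\la'}=u_{\la'}$. Let $\wt\mu=w$ and $\mu\ne\la$. By (4.5.1), $T\vh_\mu\in B(\bT L(\mu|\mu))$. By Lemma 4.5.1 and Corollary 3.6 iv), $U_{\la'}(T\vh_\mu)=0$. So $U_{\la'}\circ T$ is proportional to $U_\la$ on $J_w$. By Lemma 4.2 it equals $u_\la$. Evaluating at $P_\la$, we get $U_\la=u_\la$.

iii) By ii) and (1.2.2), the $\vh_\la$ and the $\chi_\la$ solve the same unitriangular system. \qed

\subsection*{4.8. Proof of Theorem 1.5 ii), iii)}
Restriction is injective by Lemma 3.2. Its image lies in $J$ by Lemma 3.5 and contains the basis $\{\vh_\la\}$ of $J$. This proves ii). Part iii) follows from Corollary 3.6 iv) and Theorem 1.4 iii). \qed

\end{document}
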